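\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}

\newcommand{\acts}{\curvearrowright}
\newcommand{\sq}{\subseteq}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Pos}{\mathscr{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CAT}{{\rm CAT(0)}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{st}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of coarse cubical rigidity}
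\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fioravanti, Levcovitz and Sageev proved that twistless right-angled Artin groups, and many right-angled Coxeter groups, carry only one coarse median structure coming from a cocompact cubulation. We give short, self-contained proofs of their rigidity theorems by counting hyperplanes.

The main new step is a square-root estimate on the displacement of a reflection. It replaces the construction of uniformly non-quasi-convex rays, the Morse criterion and the induction on the defining graph. The cubical flat torus theorem is not needed either.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cocompact cubulation} of a group $G$ is a proper cocompact action on a $\CAT$ cube complex. A group that has one usually has many, so one would like to know which features of the complex are really features of the group. The median operator $m$ is a good test case. It is coarsely determined by $G$ when $G$ is hyperbolic \cite{NWZ}. It is not when $G=\Z^2$, where precomposing the usual action with a shear moves medians by unbounded amounts.

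\begin{defn*}
Let $G\acts X$ be a cocompact cubulation. Pick a vertex $o$ and a map $q\colon X^{(0)}\to G$ such that $d(q(x)o,x)$ is bounded, and set
\[\mu_X(a,b,c):=q\big(m(ao,bo,co)\big),\qquad a,b,c\in G.\]
The class of $\mu_X$ up to bounded distance in a word metric does not depend on $o$ or $q$. It is the \emph{coarse median structure} induced by $X$. We say that $G$ satisfies \emph{coarse cubical rigidity} if this class is the same for all cocompact cubulations of $G$.
\end{defn*}

Coarse medians are due to Bowditch \cite{Bow}. Coarse cubical rigidity was introduced by Fioravanti, Levcovitz and Sageev \cite{FLS}, who found the first non-hyperbolic examples. Our purpose is to give a much shorter proof of their main results, Theorems~\ref{A} and~\ref{B} and Corollary~\ref{C} below, which we state with their original letters and in their original generality.

\subsection{Right-angled Artin groups}

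Throughout, $\G$ is a finite simplicial graph, which we identify with its vertex set. We write $\lk v$ for the set of neighbours of $v$, and $\St v=\{v\}\cup\lk v$. The right-angled Artin group $A_{\G}$ is generated by the vertices of $\G$, subject to the relations that adjacent vertices commute. It is \emph{twistless} if $\St v\sq\St w$ only happens for $v=w$.

\begin{thmintro}[\cite{FLS}]\label{A}
Coarse cubical rigidity holds for $A_{\G}$ exactly when $A_{\G}$ is twistless.
\end{thmintro}

\subsection{Right-angled Coxeter groups}

Adding the relations $v^2=1$ gives the right-angled Coxeter group $W_{\G}$. An action on a cube complex $X$ is \emph{strongly cellular} if the stabiliser of each cube fixes that cube pointwise. A subgroup is \emph{convex-cocompact} in $X$ if it preserves a nonempty convex subcomplex and acts cocompactly on it.

\begin{thmintro}[\cite{FLS}]\label{B}
A cocompact cubulation $W_{\G}\acts X$ induces the coarse median structure of the Davis complex in each of the following two cases:
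\begin{enumerate}
\item it is strongly cellular;
\item $\langle v,w\rangle$ is convex-cocompact in $X$ for all $v,w\in\G$.
\end{enumerate}
\end{thmintro}

An induced $4$--cycle of $\G$ is called a \emph{square}. It is \emph{bonded} if it shares exactly three vertices with some other square.

\begin{corintro}[\cite{FLS}]\label{C}
Coarse cubical rigidity holds for $W_{\G}$ whenever all squares of $\G$ are bonded.
\end{corintro}

These statements really are about cubulations. For many graphs, Mangioni \cite{Man} has constructed a continuum of equivariant coarse median structures on $W_{\G}$ that are standard on all the subgroups $\langle v,w\rangle$.

\subsection{A word on the proofs}

As in \cite{FLS}, everything reduces to showing that the subgroups generated by links of vertices are quasi-convex in $X$ (Lemma~\ref{criterion}). We do this in three steps.
\begin{enumerate}
\setlength\itemsep{.25em}
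\item[(a)] If an infinite-order element $g$ has the same centraliser as all its positive powers, then this centraliser is quasi-convex in every cocompact cubulation (Lemma~\ref{centraliser}).
\item[(b)] If moreover the centraliser is $\langle g\rangle\times K$, and if $g$ and the generators of $K$ each span a quasi-convex subgroup, then $K$ is quasi-convex (Lemma~\ref{factor}).
\item[(c)] If $W_{\lk v\cap\lk w}$ is quasi-convex for all $w\notin\St v$, then so is $W_{\St v}$ (Proposition~\ref{main}).
\end{enumerate}
Steps (a) and (b) already give Theorem~\ref{A}. Step (c) is the main novelty, and it exploits the fact that $v$ is an involution. Let $x$ lie on a geodesic between two vertices fixed by $v$, and let $d(x,vx)=2n$. One should picture $x$ and $vx$ as opposite corners of a square of side $n$, reflected by $v$ in its other diagonal. The two sides of the square at $x$ leave the fixed set of $v$ at linear speed. We project them to $W_{\St v}$, using the Davis complex. The projected path must cross all $2n$ hyperplanes between $x$ and $vx$, while the hypothesis lets it cross only $O(\sqrt n)$ of them. So $n$ is bounded.

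\subsection{Earlier work}

The proofs in \cite{FLS} are the only earlier ones that we know of. There, Theorem~\ref{B}(2) takes up most of Sections~4 and~5. It is proved by induction on $\G$, by constructing a uniformly non-quasi-convex ray near a cocompact median subalgebra and then showing that this ray would be Morse. Theorem~\ref{A} and Corollary~\ref{C} rely on the cubical flat torus theorem \cite{WW}, and all three results rely on \cite{Fio23}. None of this is used here. Apart from basic facts on hyperplanes, we quote only Haglund's axis theorem and the form of centralisers in $A_{\G}$ and $W_{\G}$.

Several ideas are borrowed, although we prove everything that we need of them. Lemma~\ref{criterion} is a special case of \cite[Theorem~2.17]{FLS}, and Lemma~\ref{factor} is a variant of \cite[Lemma~2.6]{FLS} that plays the same role; the direct proofs below are different from the original ones. The hyperplane count in Lemma~\ref{centraliser} adapts one of Haettel \cite[Section~2]{Hae}; see also \cite{Gen} for related results on centralisers. The shape of the estimate in step (c) comes from the classical proof that contracting sets are Morse. Finally, the brief argument for Theorem~\ref{B}(1) is that of \cite[Lemma~3.1]{FLS}, and the necessity of twistlessness goes back to \cite{Fio24}.

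We do not revisit the other results of \cite{FLS}, such as those on graph products, general Coxeter groups, or the action of the twist subgroup.

\subsection{Structure of the paper}

Section~\ref{prelim} fixes notation and reduces the problem to links. Section~\ref{centralisers} contains steps (a) and (b) and the proof of Theorem~\ref{A}. Section~\ref{racg} contains step (c) and the proofs of Theorem~\ref{B} and Corollary~\ref{C}.

\section{Preliminaries}\label{prelim}

\subsection{Cube complexes}

We refer to \cite{Sag} for background. We identify a $\CAT$ cube complex $X$ with its vertex set. The metric $d$, geodesics and the neighbourhoods $\N_R(\cdot)$ are those of the $1$--skeleton.

Let $\W(x|y)$ be the set of hyperplanes separating $x$ from $y$, so that $d(x,y)=\#\W(x|y)$. A halfspace contains the median $m(x,y,z)$ if and only if it contains at least two of $x,y,z$. It follows that
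\begin{equation}\label{median}
\W\big(m(a,b,x)\,|\,m(a,b,y)\big)=\W(a|b)\cap\W(x|y).
\end{equation}
In particular, $m$ is $1$--Lipschitz in each variable. The \emph{interval} $I(a,b)=m(a,b,X)$ is the union of all geodesics from $a$ to $b$. Equivalently, $x\in I(a,b)$ if and only if $\W(a|x)\sq\W(a|b)$. At most $\dim X$ hyperplanes can be pairwise transverse.

\begin{thm}[Haglund \cite{Hag}]\label{haglund}
Let $g$ be an automorphism of a $\CAT$ cube complex. In the cubical subdivision, $g$ either fixes a vertex or acts as a nontrivial translation on a bi-infinite geodesic, called an \emph{axis}.
\end{thm}

Subdividing doubles distances and does not change medians of old vertices, so it does not change the induced coarse median structure. Convex subcomplexes stay convex, and strongly cellular actions stay strongly cellular. Thus, \emph{we always assume that $X$ has been subdivided once}. In a cocompact cubulation, elements of finite order then fix vertices, and elements of infinite order have axes.

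\subsection{Quasi-convexity}

Let $G\acts X$ be a cocompact cubulation with a basepoint $o$.

\begin{defn}
A subgroup $H\leq G$ is \emph{quasi-convex} in $X$ if there is a constant $R$ such that $I(ho,h'o)\sq\N_R(Ho)$ for all $h,h'\in H$.
\end{defn}

Since $m$ is $1$--Lipschitz in each variable, we then have, for all $g\in G$ and $r\geq 0$,
\begin{equation}\label{thick}
y,y'\in\N_r(gHo)\quad\Longrightarrow\quad I(y,y')\sq\N_{R+2r}(gHo).
\end{equation}
Hence quasi-convexity does not depend on $o$, and it passes to finite-index subgroups and overgroups. Finite subgroups and convex-cocompact subgroups are quasi-convex.

The following is a standard consequence of the pigeonhole principle. We write $Z(s)$ for the centraliser of $s$ in $G$.

\begin{lem}\label{pigeon}
Let $H,K\leq G$, $s\in G$ and $R\geq 0$. There is a constant $R'$ such that:
\begin{enumerate}
\item $\N_R(Ho)\cap\N_R(Ko)\sq\N_{R'}((H\cap K)o)$;
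\item every $x\in X$ with $d(x,sx)\leq R$ lies in $\N_{R'}(Z(s)o)$.
\end{enumerate}
By~(1), finite intersections of quasi-convex subgroups are quasi-convex.
\end{lem}
\begin{proof}
If $x$ is $R$--close to $ho$ and $ko$, with $h\in H$ and $k\in K$, then properness leaves finitely many possibilities for $h^{-1}k$. Each of them determines the coset $(H\cap K)h$. This gives~(1), because $(H\cap K)ho$ lies within $d(o,ho)$ of $(H\cap K)o$.

For~(2), choose $g\in G$ with $go$ uniformly close to $x$. Then $g^{-1}sg$ moves $o$ by a bounded amount, so it has finitely many possible values. Each of them determines the coset $Z(s)g$, and we conclude in the same way.
\end{proof}

\subsection{The standard coarse median structure}\label{standard}

Let $G_{\G}$ be either $A_{\G}$ or $W_{\G}$. Let $\X_{\G}$ be the universal cover of the Salvetti complex in the first case, and the Davis complex in the second. Its $1$--skeleton is the Cayley graph of $G_{\G}$. We denote its metric by $d_{\G}$ and its median by $\mu_{\G}$, and we call the class of $\mu_{\G}$ the \emph{standard} structure.

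For $\Lambda\sq\G$, the subgroup $G_{\Lambda}=\langle\Lambda\rangle$ is convex in $\X_{\G}$, and $G_{\Lambda}\cap G_{\Lambda'}=G_{\Lambda\cap\Lambda'}$. Each hyperplane of $\X_{\G}$ has a label $v\in\G$, and it is dual to the edges $[g,gv]$ with $g$ in one left coset of $G_{\lk v}$. Transverse hyperplanes have adjacent labels.

Write $\lk(v,w):=\lk v\cap\lk w$. For $n\geq 1$, and for distinct non-adjacent vertices $v,w$ in the last formula, we have \cite{Ser,Bar}:
\begin{equation}\label{Z}
Z_{A_{\G}}(v^n)=\langle v\rangle\times A_{\lk v},\qquad
Z_{W_{\G}}(v)=W_{\St v},\qquad
Z_{W_{\G}}((vw)^n)=\langle vw\rangle\times W_{\lk(v,w)}.
\end{equation}

Given a cocompact cubulation $G_{\G}\acts X$ and a basepoint $o$, we fix $\lambda\geq 1$ and a map $q\colon X\to G_{\G}$ with
\[d(q(x)o,x)\leq\lambda,\qquad d(go,g'o)\leq\lambda\, d_{\G}(g,g')\]
for all $x,g,g'$. By properness, there is $L$ such that $d(go,g'o)\leq 2\lambda+1$ implies $d_{\G}(g,g')\leq L$. Thus $q$ is $L$--Lipschitz and $d_{\G}(q(go),g)\leq L$.

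\begin{lem}\label{criterion}
If $G_{\lk v}$ is quasi-convex in $X$ for every $v\in\G$, then $X$ induces the standard structure.
\end{lem}
\begin{proof}
Let $a,b,c\in G_{\G}$ and $x=m(ao,bo,co)$. We need a uniform bound on the number of hyperplanes of $\X_{\G}$ separating $q(x)$ from $\mu_{\G}(a,b,c)$. Let $U$ be one of them, and let $gG_{\lk v}$ be its coset. Then $U$ separates $q(x)$ from two of $a,b,c$, say from $a$ and $b$.

Take a geodesic $x_0,\dots,x_n$ from $ao$ to $bo$ with $x_k=x$. The sequence $a,q(x_0),\dots,q(x_n),b$ has steps of length at most $L$, and it changes side of $U$ both before and after $q(x_k)$. So there are $i\leq k\leq j$ such that $q(x_i)$ and $q(x_j)$ lie within $L$ of $gG_{\lk v}$. Hence $x_i$ and $x_j$ lie within $\lambda+\lambda L$ of $gG_{\lk v}o$. By~\eqref{thick}, the point $x\in I(x_i,x_j)$ is uniformly close to $gG_{\lk v}o$ as well. Therefore $U$ is dual to an edge in a ball of uniform radius about $q(x)$, and such a ball has a bounded number of edges.
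\end{proof}

\section{Centralisers of infinite-order elements}\label{centralisers}

In this section we carry out steps (a) and (b), which hold in any cocompact cubulation $G\acts X$. We then deduce Theorem~\ref{A}.

\subsection{Hyperplanes crossing an axis}

Let $g\in G$ have infinite order. Choose an axis $\ell$, oriented in the direction of translation, and a basepoint $o\in\ell$. Put $\tau=d(o,go)$. Let $\Pos$ be the set of halfspaces that $\ell$ enters. The group $\langle g\rangle$ acts freely on $\Pos$, with $\tau$ orbits.

\emph{The set $\Pos$ is $Z(g)$--invariant.} Indeed, let $\h\in\Pos$ and $z\in Z(g)$. Only finitely many of the halfspaces $g^{-n}\h$ separate $o$ from $z^{-1}o$. So $\h$ separates $g^no$ from $g^nz^{-1}o$ for only finitely many $n\in\Z$. Hence the axis $z^{-1}\ell$ also enters $\h$, that is, $z\h\in\Pos$.

\begin{lem}\label{centraliser}
If $Z(g^n)=Z(g)$ for all $n\geq 1$, then $Z(g)$ is quasi-convex in $X$.
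\end{lem}
\begin{proof}
Let $\delta=\dim X$ and $N=\delta!$. Consider $z\in Z(g)$ and $x\in I(o,zo)$. By Lemma~\ref{pigeon}(2) applied to $g^N$, it suffices to show that $d(x,g^Nx)\leq N\tau$.

Let $\h$ be a halfspace that either lies in $\Pos$, or contains $\ell$ and misses $z\ell$. Any two $\langle g\rangle$--translates of $\h$ intersect, and so do their complements. Hence they are nested (possibly equal) or transverse. As $\h,g\h,\dots,g^{\delta}\h$ are not pairwise transverse, $\h$ and $g^j\h$ are nested for some $1\leq j\leq\delta$. Thus $\h$ and $g^N\h$ are nested. If $\h\in\Pos$, this means that $g^N\h\sq\h$. In the other case $\h$ has a finite $\langle g\rangle$--orbit, since all its translates separate $o$ from $zo$, and so $g^N\h=\h$.

Now suppose that a hyperplane separates $x\in I(o,zo)$ from $g^Nx\in I(g^No,g^Nzo)$, but does not cross $\ell$. It does not cross $z\ell$ either, as $z\Pos=\Pos$. By convexity of halfspaces, it must separate $\ell$ from $z\ell$. But then $g^N$ preserves its two sides, a contradiction.

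So we only need to count elements of $\Pos$. This set is a union of $N\tau$ descending chains of the form $\h_i=g^{Ni}\h_0$, $i\in\Z$. The halfspace $\h_i$ separates $x$ from $g^Nx$ exactly when $x\in\h_{i-1}-\h_i$, which happens at most once in each chain.
\end{proof}

\begin{lem}\label{factor}
Suppose that $Z(g^n)=\langle g\rangle\times K$ for all $n\geq 1$, and that $\langle g\rangle$ is quasi-convex in $X$. Suppose also that $K$ is generated by elements $u$ with $\langle u\rangle$ quasi-convex in $X$. Then $K$ is quasi-convex in $X$.
\end{lem}
\begin{proof}
Define a $1$--Lipschitz function $\beta\colon X\to\Z$ by
\[\beta(y):=\sum_{\h\in\Pos}\big(\mathbf{1}_{\h}(y)-\mathbf{1}_{\h}(o)\big).\]
Since $\Pos$ is $Z(g)$--invariant, $\chi(z):=\beta(zo)$ is a homomorphism $Z(g)\to\Z$. Note that $\chi(g)=\tau$.

Let $R$ be a quasi-convexity constant for both $\langle g\rangle$ and $Z(g)$, using Lemma~\ref{centraliser}. For $y\in X$, put $p(y):=m(g^{-n}o,g^no,y)$ with $n$ large. By~\eqref{median}, $\W(o|p(y))$ consists of those hyperplanes in $\W(o|y)$ that cross $\ell$. Hence
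\[\beta(p(y))=\beta(y),\qquad p(y)\in I(o,y)\cap\N_R(\langle g\rangle o).\]

If $u$ is one of the given generators, the points $p(u^jo)$ stay close to both $\langle u\rangle o$ and $\langle g\rangle o$. They form a bounded set by Lemma~\ref{pigeon}(1), as $\langle u\rangle\cap\langle g\rangle$ is trivial. Thus $j\chi(u)=\beta(p(u^jo))$ is bounded in $j$, and $\chi(u)=0$. It follows that $\chi$ vanishes on $K$.

Now let $k\in K$ and $x\in I(o,ko)$. Choose $j$ with $d(p(ko),g^jo)\leq R$. Since $\beta(p(ko))=\chi(k)=0$, we get $|j|\tau\leq R$, and so $d(o,p(ko))\leq 2R$. Thus at most $2R$ hyperplanes of $\W(o|ko)$ cross $\ell$, which gives $|\beta(x)|\leq 2R$. Finally, $x$ lies within $R$ of a point $g^ik'o$ with $k'\in K$. Then $|i|\tau=|\beta(g^ik'o)|\leq 3R$, and $d(x,k'o)\leq R+|i|\tau\leq 4R$.
\end{proof}

\subsection{Right-angled Artin groups}

\begin{proof}[Proof of Theorem~\ref{A}]
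Let $A_{\G}$ be twistless, and let $A_{\G}\acts X$ be a cocompact cubulation. Every subgroup $A_{\St u}$ is quasi-convex, by~\eqref{Z} and Lemma~\ref{centraliser}. For each $v\in\G$, we have
\[\bigcap_{u\in\St v}\St u=\{w\in\G\mid\St v\sq\St w\}=\{v\},\]
so $\langle v\rangle$ is quasi-convex by Lemma~\ref{pigeon}. Lemma~\ref{factor} now shows that every $A_{\lk v}$ is quasi-convex. By Lemma~\ref{criterion}, $X$ induces the standard structure.

Conversely, suppose that $\St v\sq\St w$ with $v\neq w$. Let $\varphi$ be the automorphism that maps $v$ to $vw$ and fixes the other generators. The action on $\X_{\G}$ precomposed with $\varphi$ induces the coarse median $\mu'(a,b,c)=\varphi^{-1}\mu_{\G}(\varphi a,\varphi b,\varphi c)$. We have $\mu_{\G}(1,v^n,w^n)=1$, whereas $\mu'(1,v^n,w^n)=\varphi^{-1}\mu_{\G}(1,v^nw^n,w^n)=w^n$. So the two structures differ.
\end{proof}

\section{Reflections in right-angled Coxeter groups}\label{racg}

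Throughout this section, $W_{\G}\acts X$ is a cocompact cubulation. Subsection~\ref{mainsub} contains step (c) and the proof of Theorem~\ref{B}, and Subsection~\ref{bonded} that of Corollary~\ref{C}.

\subsection{Two preliminary lemmas}

We first record what Section~\ref{centralisers} says about $W_{\G}$.

\begin{lem}\label{dihedral}
Let $v,w\in\G$ be distinct and non-adjacent.
\begin{enumerate}
\item The subgroup $W_{\{v,w\}\cup\lk(v,w)}$ is quasi-convex in $X$.
\item If $\langle v,w\rangle$ is quasi-convex in $X$, then so is $W_{\lk(v,w)}$.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{Z}, we can apply Lemmas~\ref{centraliser} and~\ref{factor} to $g=vw$. For~(1), note that $Z(vw)$ has index $2$ in the given subgroup. For~(2), note that $\langle vw\rangle$ has index $2$ in $\langle v,w\rangle$, and that $W_{\lk(v,w)}$ is generated by elements of finite order.
\end{proof}

The second lemma only concerns the Davis complex. Fix $v\in\G$ and put $H:=W_{\St v}$. As $H$ is convex in $\X_{\G}$, there is a nearest-point (gate) projection $\pi\colon W_{\G}\to H$. It is $1$--Lipschitz, and no hyperplane that crosses $H$ separates a point $g$ from $\pi(g)$.

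\begin{lem}\label{gate}
If $d_{\G}(g,g')<d_{\G}(g,H)$, then $\pi(g)^{-1}\pi(g')\in W_{\lk(v,w)}$ for some $w\notin\St v$.
\end{lem}
\begin{proof}
The median $c=\mu_{\G}(\pi(g),g,g')$ satisfies $d_{\G}(g,c)\leq d_{\G}(g,g')$, so $c\neq\pi(g)$. Let $[\pi(g),\pi(g)w]$ be the first edge of a geodesic from $\pi(g)$ to $c$, and let $U$ be its hyperplane. Then $U$ separates $\pi(g)$ from both $g$ and $g'$. In particular $U$ does not cross $H$, so $w\notin\St v$, and $U$ separates $\{\pi(g),\pi(g')\}$ from $\{g,g'\}$.

Any hyperplane $V$ separating $\pi(g)$ from $\pi(g')$ crosses $H$, so it separates $\{g,\pi(g)\}$ from $\{g',\pi(g')\}$. Hence $V$ is transverse to $U$, and its label lies in $\St v\cap\lk w=\lk(v,w)$. These labels spell $\pi(g)^{-1}\pi(g')$.
\end{proof}

\subsection{The square-root estimate}\label{mainsub}

\begin{prop}\label{main}
Let $v\in\G$. If $W_{\lk(v,w)}$ is quasi-convex in $X$ for every $w\notin\St v$, then $H=W_{\St v}$ is quasi-convex in $X$.
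\end{prop}
\begin{proof}
Choose a basepoint $o$ fixed by $v$. Since $H=Z(v)$, the orbit $Ho$ is fixed pointwise by $v$, and so
\begin{equation}\label{displacement}
d(y,vy)\leq 2\,d(y,Ho)\qquad\text{for all }y\in X.
\end{equation}
Let $\lambda,L,q$ be as in Subsection~\ref{standard}, and fix an integer $M>\lambda(L+1)$. Let $R$ be a common quasi-convexity constant for the subgroups $W_{\lk(v,w)}$ with $w\notin\St v$. Define
\[f\colon X\to Ho,\qquad f(y):=\pi(q(y))\,o.\]
This map is $\lambda L$--Lipschitz and moves points of $Ho$ by at most $\lambda L$. By Lemma~\ref{pigeon}(2), there is thus a constant $E$ such that $d(f(y),y)\leq E$ whenever $vy=y$.

Now let $a_0,b_0\in Ho$ and $x\in I(a_0,b_0)$. By Lemma~\ref{pigeon}(2) again, it is enough to bound $d(x,vx)$ in terms of the above constants. We measure distances using only the hyperplanes between $x$ and $vx$:
\[\rho(y,y'):=\#\big(\W(y|y')\cap\W(x|vx)\big).\]
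This is a pseudo-metric on $X$ with $\rho\leq d$.

Put $a:=m(x,vx,a_0)$ and $b:=m(x,vx,b_0)$. Both points are fixed by $v$ and lie in $I(x,vx)$. Hence
\[d(x,vx)=2n,\qquad\text{where } n:=d(a,x)=d(b,x).\]
Since $x$ and $vx$ both lie in $I(a_0,b_0)$, every hyperplane in $\W(x|vx)$ separates $a_0$ from $b_0$. By~\eqref{median}, this gives $\W(a|b)=\W(x|vx)$, and therefore
\begin{equation}\label{lower}
\rho(a,b)=2n.
\end{equation}

\smallskip
{\bf Claim~1.} \emph{If $d_{\G}(q(y),q(y'))<d_{\G}(q(y),H)$, then $\rho(f(y),f(y'))\leq 2R$.}

\smallskip
\emph{Proof of Claim~1.}
By Lemma~\ref{gate}, the points $f(y)$ and $f(y')$ lie in one set $hW_{\lk(v,w)}o\sq Ho$, with $h\in H$ and $w\notin\St v$. So the median $z:=m(f(y),f(y'),x)$ lies within $R$ of $Ho$. We have $vz=m(f(y),f(y'),vx)$. Now~\eqref{median} and~\eqref{displacement} give $\rho(f(y),f(y'))=d(z,vz)\leq 2R$.
\hfill$\blacksquare$

\smallskip
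{\bf Claim~2.} \emph{Let $k=\lceil\sqrt n\,\rceil$. Then $\rho(f(a),f(x))$ and $\rho(f(b),f(x))$ are at most $(\lambda LM+2R)\,k$.}

\smallskip
\emph{Proof of Claim~2.}
We treat $a$, as the argument for $b$ is the same. Let $a=x_0,\dots,x_n=x$ be a geodesic. Cut it into an initial segment of length $\min\{n,Mk\}$, followed by at most $k$ segments of length at most $k$. Since $f$ is $\lambda L$--Lipschitz, the initial segment contributes at most $\lambda LMk$ to $\rho(f(a),f(x))$.

Let $[x_s,x_t]$ be one of the other segments, so that $k\geq 1$ and $s\geq Mk$. By~\eqref{displacement},
\[2s=d(x,vx)-2(n-s)\leq d(x_s,vx_s)\leq 2\,d(x_s,Ho)\leq 2\lambda+2\lambda\,d_{\G}(q(x_s),H).\]
By our choice of $M$, it follows that
\[d_{\G}(q(x_s),q(x_t))\leq Lk<\frac{Mk}{\lambda}-1\leq\frac{s}{\lambda}-1\leq d_{\G}(q(x_s),H).\]
So this segment contributes at most $2R$, by Claim~1.
\hfill$\blacksquare$

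\smallskip
Going from $a$ to $b$ through $f(a)$, $f(x)$ and $f(b)$, we obtain from~\eqref{lower} and Claim~2 that
\[2n\leq 2E+2(\lambda LM+2R)\lceil\sqrt n\,\rceil.\]
This bounds $n$ independently of $a_0$, $b_0$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $W_{\lk v}$ has index $2$ in $W_{\St v}$, Lemma~\ref{criterion} reduces us to showing that every $W_{\St v}$ is quasi-convex.

In case~(2), this follows from Lemma~\ref{dihedral}(2) and Proposition~\ref{main}. Note that we only use quasi-convexity of the subgroups $\langle v,w\rangle$.

In case~(1), the fixed set of $v$ is a subcomplex. It is convex in the $\CAT$ metric, hence also combinatorially convex \cite{Hag}. If $o$ is one of its vertices, it contains $W_{\St v}o$, and it lies in a bounded neighbourhood of this orbit by Lemma~\ref{pigeon}(2).
\end{proof}

\subsection{Bonded squares}\label{bonded}

\begin{proof}[Proof of Corollary~\ref{C}]
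Assume that all squares are bonded. By the proof of Theorem~\ref{B}(2), it suffices to show that every subgroup $\langle v,w\rangle$ is quasi-convex in $X$. This is clear when it is finite. For distinct non-adjacent $v,w$, let $\Lambda(v,w)$ be the smallest subset $\Lambda\sq\G$ such that $v,w\in\Lambda$ and $W_{\Lambda}$ is quasi-convex. It exists by Lemma~\ref{pigeon}, and it is contained in $\{v,w\}\cup\lk(v,w)$ by Lemma~\ref{dihedral}(1).

Suppose that some $\langle v,w\rangle$ is not quasi-convex, and choose such a pair with $\Lambda:=\Lambda(v,w)$ of least cardinality. Then $\langle v,w\rangle$ has infinite index in $W_{\Lambda}$, so $\Lambda\cap\lk(v,w)$ contains distinct non-adjacent vertices $s,t$. Thus $\Lambda$ contains a square with diagonals $\{v,w\}$ and $\{s,t\}$.

The subgroup $\langle s,t\rangle$ is not quasi-convex. Otherwise Lemma~\ref{dihedral}(2) would give $\Lambda\sq\lk(s,t)$, which is absurd since $s\in\Lambda$. As $\Lambda(s,t)\sq\Lambda$, our choice of $v,w$ forces $\Lambda(s,t)=\Lambda$. The two diagonals therefore play symmetric roles.

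Since our square is bonded, we may assume by this symmetry that there is a square with diagonals $\{v,w\}$ and $\{s,t'\}$, where $t'\neq t$. The set $\{s,t'\}\cup\lk(s,t')$ contains $v$ and $w$, so it contains $\Lambda$ by Lemma~\ref{dihedral}(1). But it does not contain $t$, because $t$ is not adjacent to $s$. This is a contradiction.
\end{proof}

\end{document}
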